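# All critical exponents for the Gaussian fixed point of hierarchical renormalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all critical exponents of the free energy and magnetization, with respect to the external field, that can occur at the Gaussian fixed point of Dyson's hierarchical renormalization. The spin distribution is any law with compact support. No symmetry, weak coupling or scaling hypothesis is assumed. In dimension $d>2$ the magnetization exponent is always $1/(2k+1)$ with an integer $k\ge 2/(d-2)$, and a logarithmic correction appears exactly in the case of equality. Every such $k$ occurs. For $d\ge4$ the list covers every singularity of the magnetization at any temperature where it is continuous.

## 1. Introduction

The renormalization group relates critical exponents to limit theorems for block spins [2]. Haliniak and Wislicki [1] sought the exponents of the Gaussian fixed point without specifying a model. For independent variables, and under a scaling hypothesis, they obtained $\alpha_F=1/(1+\log_2(\sigma/\sqrt2))$ for the free energy and $\alpha_M=\alpha_F-1$ for the magnetization, where $\sigma$ is the dispersion of the fixed point. Independent bounded variables have an analytic free energy, however, so a true singularity requires an interaction. The simplest extension of their renormalization which includes one is Dyson's [3].

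Rigorous work on this extension concerns particular critical points. Bleher and Sinai treated even distributions close to the Gaussian for $d>4$ [4], and Bleher found logarithmic corrections for $d=4$ (see the review [5], and also [6, 7]). Hara, Hattori and Watanabe proved, with computer assistance, that the critical Ising trajectory for $d=4$ tends to the Gaussian [8]. On the Euclidean lattice, a logarithmic critical isotherm [9] and a tricritical point [10] have been obtained at weak coupling. To our knowledge, none of this work shows which exponents are possible for a general spin distribution. Such a classification is known for the Curie–Weiss model, where it follows from a Taylor expansion [11]. With a hierarchical interaction there is no analytic function to expand, and one must rule out anomalous powers, oscillating amplitudes and essential singularities.

We prove that every critical point attracted to the Gaussian fixed point has
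$$\alpha_F=\frac{2k+2}{2k+1},\qquad \alpha_M=\frac1{2k+1},\qquad k\in\mathbb N,\quad k\ge\frac2{d-2},$$
and we obtain exact asymptotics (Theorem 1). Each value occurs (Theorem 2). For $d\ge4$ attraction to the Gaussian holds automatically in the absence of first-order transitions (Theorem 3). Thermal exponents are not considered.

The strategy comes from blow-up theory for the semilinear heat equation. Counting sign changes to exclude very fast convergence is an idea of Herrero and Velázquez [12]. The selection of a dominant mode follows [12, 13], and the topological argument follows [14]. Section 2 introduces the notions, Section 3 derives the exponents, and Section 4 deals with existence.

## 2. Basic notions

### 2.1. Renormalization of interacting spins

Let $\mu$ be a probability measure on $\mathbb R$ with compact support, not a point mass. Let $I$ be the interior of the convex hull of its support, and $R=\sup_{m\in I}|m|$. For a real dimension $d>2$ and an inverse temperature $\beta>0$ put
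$$c=2^{-2/d},\qquad \rho=(2c)^{-1/2},\qquad s_n=\beta c^n,\qquad \ell_n=(2^ns_n)^{-1/2}=\beta^{-1/2}\rho^n .$$
Take $2^n$ spins with a priori law $\mu$. Let $S_B$ be their sum over a dyadic block $B$, and $S_n$ the total sum. The interaction and the *free energy* are
$$W_n=\sum_{l=1}^n\frac{s_{l-1}-s_l}{2^{l+1}}\sum_{|B|=2^l}S_B^2,\qquad F_n(h)=2^{-n}\ln\int e^{W_n+hS_n}\,d\mu^{\otimes2^n}.$$
Each $F_n$ is convex, with $|F_n'|\le R$. Bounding the top level of the interaction shows that $F=\lim F_n$ exists and $0\le F-F_n\le s_nR^2/2$. The *magnetization* $M$ is either one-sided derivative of $F$.

Fix real numbers $h_0,m_0$. Let $X_n=(2^{-n}S_n-m_0)/\ell_n$ under the Gibbs measure in the field $h_0+s_nm_0$. The term $s_nm_0$ represents the field of the higher levels. The law of $X_{n+1}$ is the law of
$$X_n^+=\frac{X_n+X_n'}{2\rho}\quad\text{reweighted by}\quad e^{(1/c-1)(X_n^+)^2/2},\tag{1}$$
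where $X_n'$ is an independent copy of $X_n$. For $c=1$ this is the operator $T_2$ of [1].

The standard normal law is a fixed point of (1). Its unit dispersion is only a normalization, since multiplying the spins by $\sigma$ and $\beta$ by $\sigma^{-2}$ leaves $X_n$ unchanged in the correspondingly rescaled field.

We call $h_0$ a *Gaussian critical point* if $F$ is differentiable at $h_0$ and, with $m_0=M(h_0)$, the variables $X_n$ converge in distribution to the standard normal.

### 2.2. Scaling variables and critical exponents

Put $\Phi(h)=F(h_0+h)-F(h_0)-m_0h$. The *critical exponents* are
$$\alpha_F=\lim_{h\to0}\frac{\ln\Phi(h)}{\ln|h|},\qquad \alpha_M=\lim_{h\to0}\frac{\ln|M(h_0+h)-m_0|}{\ln|h|}.$$

Let $C_0=-\frac12\ln c$. With $\varphi=m_0+\ell_nx$ define
$$v_n(x)=2^n\big[F(h_0)+\tfrac12s_n\varphi^2-F_n(h_0+s_n\varphi)\big]-C_0,\qquad f_n=e^{-v_n},\qquad g_n=f_n-1 .$$
Then
$$v_n(x)=v_n(0)+\tfrac12x^2-\Lambda_n(x),\qquad \Lambda_n(x)=\ln\mathbb E\,e^{xX_n}.\tag{2}$$
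In particular $v_n''\le1$, and $f_n$ is analytic and vanishes at infinity.

Throughout, $G$ is a standard normal variable. With $J=s_n-s_{n+1}$, linearization of the top square in $W_{n+1}$ gives
$$e^{2^{n+1}F_{n+1}(h)}=\mathbb E\,e^{2^{n+1}F_n(h+(2^{-n-1}J)^{1/2}G)} .$$
We use the identity
$$(s_n\varphi'-s_{n+1}\varphi)^2/J+s_{n+1}\varphi^2-s_n\varphi'^2=s_ns_{n+1}(\varphi'-\varphi)^2/J$$
to bring this to the form
$$f_{n+1}=Pf_n^2,\qquad Pw(x)=\mathbb E\,w(\rho x+\kappa G),\qquad \kappa^2=\rho^2-\tfrac12 .\tag{3}$$
Note that $1+2\kappa^2=2\rho^2=1/c$.

Let $\gamma$ be the centred normal density of variance $\omega=(1-c)/(2c-1)$. The operator $P$ is self-adjoint in $L^2(\gamma)$, whose norm we denote by $\|\cdot\|$. The monic Hermite polynomials $H_j$ of $\gamma$ satisfy $PH_j=\rho^jH_j$ and $\mathbb E\,H_j(x+\sqrt\omega G)=x^j$. The linearization of (3) at $f=1$ therefore has eigenvalues
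$$\lambda_j=2\rho^j=2^{1-j(d-2)/(2d)} .$$

We write $w^*(y)=\sup_x(yx-w(x))$. Constants $C$ do not depend on $n$ or $x$.

## 3. Derivation of the exponents at a Gaussian critical point

Differentiability of $F$ at $h_0$ is not used before Section 3.4.

### 3.1. Bounds on the free energy

Let $B_n=\max f_n$. Since $|F_n'|\le R$ and $F_n\to F$, both $2^{-n}\ln B_n$ and $2^{-n}\ln f_n(0)$ tend to zero. At a maximum point $x_0$, the bound $v_n''\le1$ gives $f_n(x)\ge B_ne^{-(x-x_0)^2/2}$. Hence (3) implies $c^{1/2}B_n^2\le B_{n+1}\le B_n^2$. This is compatible with $2^{-n}\ln B_n\to0$ only if $1\le B_n\le c^{-1/2}$.

Put $\bar v_n(x)=\mathbb E\,v_n(x+\sqrt\omega G)$. Jensen's inequality gives $\bar v_{n+1}(x/\rho)\le2\bar v_n(x)$, so by iteration $\bar v_n\ge-2^{-i}C_0$ for every $i$. Thus, for any $h_0$ and $m_0$,
$$-C_0\le\min v_n\le0,\qquad \bar v_n\ge0.\tag{4}$$

Let $v_n^h$ be the function obtained by replacing $h_0$ with $h_0+h$. By its definition,
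$$v_n^h(x-y)=v_n(x)-yx+2^n\Phi(h)+\tfrac12y^2,\qquad y=2^n\ell_nh.\tag{5}$$
Applying (4) to $v_n^h$ yields
$$\max\{\bar v_n^*(y),\,v_n^*(y)-C_0\}\le2^n\Phi(h)+\tfrac12y^2\le v_n^*(y).\tag{6}$$

From now on suppose that $X_n$ converges to the standard normal. Let $\zeta_n$ be the normalizing constant of the reweighting in (1). Testing (1) against a compactly supported function shows that $\zeta_n$ tends to its Gaussian value $c^{-1/2}$. The definitions give $f_{n+1}(0)=c^{1/2}\zeta_nf_n(0)^2$, so
$$\ln f_n(0)=-\sum_{i\ge0}2^{-i-1}\ln(c^{1/2}\zeta_{n+i})\to0 .$$
Now (2) and (4) give $\Lambda_n(x)\le x^2/2+C$, so the exponential moments of $X_n$ converge. Therefore $g_n\to0$ locally uniformly.

### 3.2. Exclusion of superexponential convergence

Each $g_n$ is analytic and tends to $-1$ at infinity, so it has finitely many zeros. Let $Z$ be the number of sign changes of $g_0$. We have
$$g_{n+1}=P\big((1+f_n)g_n\big),\qquad 1\le1+f_n\le C.\tag{7}$$
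Convolution with a Gaussian does not increase the number of sign changes of a bounded function [17, Ch. 5]. Hence every $g_n$ has at most $Z$ sign changes.

Put $u_n=g_n\gamma$ and $\varepsilon_n=\max|u_n|$. These numbers are positive and tend to zero. We claim that $\tau_n=\varepsilon_{n-1}/\varepsilon_n$ is bounded.

By (7) and the symmetry of $P$,
$$u_{n+1}(x)=\frac1{\sqrt{2\pi}\,\kappa}\int e^{-(x-\rho y)^2/2\kappa^2}(1+f_n(y))u_n(y)\,dy .$$
So $\sup|u_n^{(p)}|\le C_p\varepsilon_{n-1}$ for every $p\ge0$, and in particular $\tau_n\ge C^{-1}$. Take $p=2Z+2$. The Landau–Kolmogorov inequality $\|u'\|_\infty\le C\|u\|_\infty^{1-1/p}\|u^{(p)}\|_\infty^{1/p}$ gives $|u_n'|\le C\varepsilon_n\tau_n^{1/p}$. If $x_0$ maximizes $|u_n|$, it follows that
$$|u_n(x)|\ge\varepsilon_n/2\quad\text{for}\quad|x-x_0|\le r:=C^{-1}\tau_n^{-1/p}\le1.\tag{8}$$

Let $x_i$ be the points where $g_n$ changes sign, and put
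$$\pi(x)=\pm\prod_i\frac{x-x_i}{1+|x_i-x_0|},$$
with the sign chosen so that $\pi g_n\ge0$. As a polynomial in $x-x_0$, it has bounded degree and bounded coefficients. By (8), $|\pi(x)|\ge(r/4)^Z$ for $|x-x_0|\le r/2$.

The operator $P$ maps $\tilde\pi(x-\rho x_0)e^{-(x-\rho x_0)^2}$, where $\tilde\pi$ is a polynomial, to a polynomial in $x-x_0$ of the same degree times $e^{-(x-x_0)^2/2}$. The induced linear map on polynomials is invertible and independent of $x_0$. So there is a function $T$ with $\int|T|\,dx\le C$ and $PT=\pi\,e^{-(x-x_0)^2/2}$. Consequently
$$C\varepsilon_{n+1}\ge\int Tu_{n+1}\,dx=\int(PT)(1+f_n)u_n\,dx\ge C^{-1}\varepsilon_nr^{Z+1}.$$
This says $\tau_{n+1}\le C\tau_n^{1/2}$, which proves the claim.

Next we improve the weight. For $0<\theta<1$ let $\varepsilon_n(\theta)=\sup|g_n|e^{-\theta x^2/2\omega}$. The operator $P$ maps $e^{\theta x^2/2\omega}$ to a multiple of $e^{\theta'x^2/2\omega}$, where $1/\theta'-1=\rho^{-2}(1/\theta-1)$. So by (7) there is $N=N(\theta)$ such that
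$$\varepsilon_{n+N}(\theta)\le C\varepsilon_n\big(\tfrac{1+\theta}2\big)\le C\big(\varepsilon_n(\theta)\,\varepsilon_n\big)^{1/2}.$$
Since $\varepsilon_n\le C\varepsilon_{n+N}$, the ratio $\varepsilon_n(\theta)/\varepsilon_n$ stays bounded. Also $\|g_n\|\ge\int|u_n|\,dx\ge C^{-1}\varepsilon_n$ by (8). Altogether, for every $\eta>0$,
$$|g_n(x)|\le C_\eta\|g_n\|e^{\eta x^2},\qquad \|g_{n+1}\|\ge C^{-1}\|g_n\|.\tag{9}$$
Moreover, the functions $g_n/\|g_n\|$ are locally equicontinuous, because $|u_n'|\le C\varepsilon_n$.

### 3.3. Existence of a leading parameter

By (3) and (9), $g_{n+1}=2Pg_n+O(\|g_n\|^2)$ in $L^2(\gamma)$. Fix $i$, and let $p_n$ and $q_n$ be the norms of the components of $g_n$ of Hermite degrees $\le i$ and $>i$. Then
$$p_{n+1}\ge\lambda_ip_n-o(p_n+q_n),\qquad q_{n+1}\le\rho\lambda_iq_n+o(p_n+q_n).$$
Suppose that $p_n/q_n$ does not tend to zero. Then $q_n/p_n\le L$ for some $L$ and arbitrarily large $n$. From such an $n$ on, this ratio stays below $L$ and tends to zero, since $\rho<1$. So either $p_n=o(q_n)$ or $q_n=o(p_n)$.

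For large $i$ the first alternative contradicts the second bound in (9). Let $j$ be the least $i$ for which the second alternative holds, and put
$$a_n=-\langle g_n,H_j\rangle/\|H_j\|^2.\tag{10}$$
Then $g_n/a_n\to-H_j$ in $L^2(\gamma)$. The convergence is also locally uniform, and it is dominated by $C_\eta e^{\eta x^2}$. Projecting (3) on $H_j$ gives
$$a_{n+1}=\lambda_ja_n-\rho^j(b_j+o(1))a_n^2,\qquad b_j=\langle H_j^2,H_j\rangle/\|H_j\|^2.\tag{11}$$
Since $a_n\to0$, we must have $\lambda_j\le1$, and hence $j\ge3$. Since $H_j$ has $j$ simple real zeros, also $j\le Z$.

The bounds $v_n''\le1$, $v_n\ge-C_0$ and $v_n(0)\to0$ give $|v_n|\le C(1+x^2)$. Distinguishing $|g_n|\le1/2$ from $|g_n|>1/2$, we get $|v_n|\le C(1+x^2)|g_n|$. By dominated convergence,
$$v_n/a_n\to H_j,\qquad \bar v_n/a_n\to x^j\qquad\text{locally uniformly}.\tag{12}$$
But $\bar v_n\ge0$ by (4). Therefore $j$ is even, and $a_n>0$ for large $n$.

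Write $j=2k+2$. The condition $\lambda_j\le1$ becomes $k\ge2/(d-2)$. The product formula for Hermite polynomials gives
$$b_j=\binom{2k+2}{k+1}^2(k+1)!\,\omega^{k+1}>0 .$$
Solving (11), we find
$$a_n\sim a\lambda_j^n\ \text{ with some }a>0\quad(\lambda_j<1),\qquad\qquad a_n\sim\frac2{b_jn}\quad(\lambda_j=1).\tag{13}$$

### 3.4. Behaviour at large arguments

To use (6) we must show that distant $x$ do not contribute to $v_n^*$. Fix $Y\ge1$, and choose $B>0$ such that $H_j(x)\ge Y|x|-B+1$. We prove that, for large $n$,
$$v_n(x)\ge a_n(Y|x|-B)\qquad\text{for all }x.\tag{14}$$
On any fixed bounded interval this follows from (12).

Put $e_n(x)=e^{-a_n(Yx-B)}$. Then
$$Pe_n^2(x)=\exp\big(-2a_n(Y\rho x-B)+2a_n^2Y^2\kappa^2\big).$$
Since $2\rho a_n/a_{n+1}\to\rho^{1-j}>1$, there is $K$ such that, for large $n$,
$$Pe_n^2(x)\le e^{-a_n}e_{n+1}(x)\qquad(x\ge K).\tag{15}$$

Suppose that (14) holds for $|x|\le r_n$, and let $K\le x\le(r_n-L)/\rho$ with $L>0$. Then
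$$f_{n+1}(x)\le Pe_n^2(x)+\mathbb E\big[(f_n^2-e_n^2)_+(\rho x+\kappa G);\ |\kappa G|>L\big].$$
The function $(f_n^2-e_n^2)_+$ is bounded by $C$ according to (4), and by $C_\eta a_ne^{\eta x^2}$ according to (9). For small $\eta$ the last expectation is therefore at most
$$C\min\{1,\ C_\eta a_ne^{2\eta r_n^2}\}\,e^{-L^2/4\kappa^2}.\tag{16}$$
For large $n$, (15) leaves a margin $e_{n+1}-Pe_n^2\ge\frac12a_ne^{-r_n}$ on this range of $x$. Negative $x$ are treated in the same way. So (14) passes to level $n+1$, with $r_{n+1}=(r_n-L)/\rho$, whenever (16) is below the margin.

We first take $L=(1-\sqrt\rho)r_n$ and $\eta$ small. The second entry of the minimum then suffices once $r_n\ge r_*$, where $r_*$ is independent of $n$. Starting with $r_n=r_*$ at a large $n$, the radius grows by the factor $\rho^{-1/2}$ in each step.

By (13), the radius eventually exceeds $\ln(1/a_n)$. From then on we take $L=r_n^{2/3}$ and use the first entry of the minimum. The radius continues to grow geometrically, so $\prod(1-r_n^{-1/3})>0$. Hence $r_n\ge\delta/\ell_n$ for some $\delta>0$ and all large $n$.

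For the remaining $x$ we take $y=x$ in (6) and obtain
$$v_n(x)\ge\frac{x^2}2-\frac{|x|}{\ell_n}\,\frac{\Phi(h)}{|h|}-C_0,\qquad h=s_n\ell_nx .$$
If $\ell_n|x|\ge8R$, we use $\Phi(h)\le2R|h|$. If $\delta\le\ell_n|x|\le8R$, then $h\to0$, and differentiability of $F$ at $h_0$ gives $\Phi(h)\le\delta|h|/4$ for large $n$. In both cases $v_n(x)\ge x^2/4-C_0$. This completes the proof of (14).

### 3.5. The final formulae

Put $t_n=a_n/(2^n\ell_n)$ and $h=t_nz$, so that $y=a_nz$ in (6). Since $Y$ in (14) is arbitrary, (6) and (12) give, uniformly for bounded $z$,
$$\Psi(z)-o(1)\le\frac{2^n\Phi(t_nz)}{a_n}\le H_j^*(z)+o(1).$$
Here
$$\Psi(z)=\sup_x(zx-x^j)=(j-1)\Big(\frac{|z|}j\Big)^{j/(j-1)} .$$
As $H_j$ is monic, $H_j^*(z)/\Psi(z)\to1$ for $|z|\to\infty$.

Further, $t_{n+1}/t_n\to\rho^{j-1}<1$. So for any $L$, every small $h$ can be written as $t_nz$ with $L\le|z|\le2\rho^{1-j}L$. For this $n$ we have $\ln|h|\sim n(j-1)\ln\rho$. Up to a relative error which vanishes when first $h\to0$ and then $L\to\infty$, the value of $\Phi(h)$ is
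$$(j-1)\,U_n^{-1/(j-1)}\Big(\frac{|h|}j\Big)^{j/(j-1)},\qquad U_n=\beta^{j/2}a_n\lambda_j^{-n}.$$

If $\lambda_j<1$, then $U_n$ has a positive limit by (13). If $\lambda_j=1$, then $\rho^j=1/2$, and (13) gives
$$jU_n\sim\frac{2(j-1)\beta^{j/2}}{b_j\log_2(1/|h|)} .$$
In both cases the convex function $\Phi$ is regularly varying on each side of $0$, with index $j/(j-1)$. The monotone density theorem [18, §1.7] then gives $\Phi'(h)\sim\frac j{j-1}\Phi(h)/h$.

Finally, suppose that $\mu$ consists of $q$ atoms. Then $g_0$ is a Gaussian convolution of $q$ positive atoms minus a constant density. Approximating the atoms by narrow boxes shows that $Z\le2q$. We have proved the main result.

**Theorem 1.** *Let $d>2$, and let $h_0$ be a Gaussian critical point. There is an integer $k\ge2/(d-2)$, called its type, such that for $h\to0$*
$$\big(M(h_0+h)-m_0\big)^{2k+1}\sim\begin{cases}A\,h,&k>2/(d-2),\\[2pt] A\,h\log_2(1/|h|),&k=2/(d-2),\end{cases}$$
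$$\Phi(h)\sim\frac{2k+1}{2k+2}\,h\,\big(M(h_0+h)-m_0\big).$$
*The amplitude $A>0$ is the same on both sides of $h_0$. In the logarithmic case it is*
$$A=\binom{2k+2}{k+1}^2\frac{(k+1)!}{4k+2}\Big(\frac\omega\beta\Big)^{k+1}.$$
*In particular, $\alpha_F=(2k+2)/(2k+1)$ and $\alpha_M=1/(2k+1)$. If $\mu$ consists of $q$ atoms, then $k\le q-1$.*

The relation $\alpha_M=\alpha_F-1$ of [1] thus holds without a scaling hypothesis, but the dependence on $\sigma$ does not hold. In [1] it comes from the eigenvalues $2^{1-n/2}\sigma^n$. Since $T_2$ commutes with dilations, its eigenvalues are in fact $2^{1-n/2}$ for every $\sigma$. With this correction the formulae of [1] give $(\alpha_F,\alpha_M)=(2,1)$, the values at a noncritical point.

## 4. Existence of Gaussian critical points

### 4.1. Critical points of every type

Fix $j=2k+2$ with $\lambda_j\le1$, and take $\beta=1$, $h_0=m_0=0$. For a polynomial $w$, let $\tilde w$ be the polynomial with $\mathbb E\,\tilde w(x+G)=w(x)$. Let $z$ be a polynomial of degree less than $j$ with $\|z\|\le2\delta$. Put
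$$p(\xi)=e^{-\epsilon(\tilde H_j-\tilde z)(\xi)}\,\mathbf 1_{\{|\xi|\le1/\epsilon\}},\qquad \mu(d\xi)\propto e^{-\xi^2/2}p(\xi)\,d\xi .$$
We choose first $\delta$ and then $\epsilon$ small. By (2), $f_0(x)$ is proportional to $\mathbb E\,p(x+G)$. We provisionally set the constant of proportionality to $1$ and iterate (3).

Define $a_n$ by (10). Let $a_nz_n$ and $g_n^>$ be the components of $g_n$ of degrees less than $j$ and greater than $j$. Consider the conditions
$$a_n>0,\qquad \|g_n^>\|\le\delta a_n,\qquad v_n(x)\ge a_n(|x|-B)\ \text{ for all }x,\tag{17}$$
where $B$ is large and independent of $\delta$ and $\epsilon$.

Expanding the exponential gives
$$g_0=-\epsilon(H_j-z)+O\big(\epsilon^2(1+|x|)^{2j+2}\big).$$
So $a_0=\epsilon+O(\epsilon^2)$ and $z_0=z+O(\epsilon)$. Also $\tilde H_j-\tilde z\ge2|\xi|-C$, whence $v_0\ge\epsilon(2|x|-C)$. Thus (17) holds for $n=0$.

Suppose that (17) and $\|z_i\|\le\delta$ hold at all levels $i\le n$, and that $\lambda_j/2\le a_{i+1}/a_i\le\lambda_j$ for $i<n$. Then $f_i\le2$, so $|g_n|\le3^NP^N|g_{n-N}|$ for $n\ge N$. By Mehler's formula and the Cauchy–Schwarz inequality,
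$$|P^Nw(x)|\le C\|w\|e^{\rho^{2N}x^2/2\omega}.$$
We fix $N$ large, and use the expansion of $g_0$ when $n<N$. This gives $|g_n|\le Ca_ne^{x^2/16\omega}$, with $C$ independent of $\delta$ and $\epsilon$. Hence $\|g_n^2\|\le Ca_n^2$, and (3) yields
$$a_{n+1}=\lambda_ja_n-\rho^j(b_j+O(\delta))a_n^2,\qquad z_{n+1}=\lambda_j^{-1}2Pz_n+O(a_n),$$
$$\|g_{n+1}^>\|\le\rho\lambda_j\delta a_n+Ca_n^2\le\delta a_{n+1}.$$
In particular $\lambda_j/2\le a_{n+1}/a_n\le\lambda_j$.

For $|x|\ge K$ the last condition in (17) passes to level $n+1$ by (15) with $Y=1$. For $|x|\le K$ it follows from $g_{n+1}=-a_{n+1}(H_j+O(\delta+\epsilon))$. So (17) persists as long as $\|z_n\|\le\delta$.

On polynomials of degree less than $j$, the symmetric operator $2P/\lambda_j$ has all eigenvalues at least $1/\rho$. Therefore $\langle z_{n+1}-z_n,z_n\rangle>0$ when $\|z_n\|=\delta$. The polygonal path through $z_0,z_1,\dots$ can thus leave the ball of radius $\delta$ only transversally, and its exit point depends continuously on $z$. If $\|z_0\|\ge\delta$, we define the exit point to be $\delta z_0/\|z_0\|$.

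If every path left the ball, we would have a continuous map of the ball $\|z\|\le2\delta$ to a sphere, of degree one on the boundary. This is impossible, so one path stays in the ball forever. Along it $a_n\to0$ and $f_n\to1$.

The correctly normalized $f_n$ differs from ours by a factor $C^{2^n}$ and satisfies $2^{-n}\ln f_n(0)\to0$. Hence $C=1$, and by (2) the $X_n$ converge to the standard normal. By (6) and (17), $\Phi(\pm t_n)\le B\ell_nt_n$, so the convex function $F$ has derivative $0$ at $0$. Since $\|g_n\|\le Ca_n$, the leading mode is $H_j$.

**Theorem 2.** *For every $d>2$ and every integer $k\ge2/(d-2)$, some compactly supported $\mu$ has a Gaussian critical point of type $k$.*

### 4.2. A bound on the susceptibility

Return to an arbitrary $\mu$. Let $\Delta_n$ be the largest excess of $v_n$ over its convex envelope. By (5) it does not depend on $h_0$ or $m_0$.

Suppose that $\Delta_n>0$ is attained at $x_0$. Then $x_0$ lies between two contact points $x_\pm$ of a supporting line. Using (5) and subtracting a constant, we may take this line to be zero. From $v_n\ge0$ and $v_n''\le1$ it follows that $\sqrt{2v_n}$ is 1-Lipschitz. With $b=\sqrt{2\Delta_n}$ we get
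$$x_+-x_-\ge2b,\qquad v_n(x_\pm+x)\le\tfrac12x^2,\qquad v_n(x_0+x)\ge\tfrac12(b-|x|)_+^2 .$$
By (3), $v_{n+1}(x_\pm/\rho)\le C_0$. The inequality $(b-|x|)_+^2\ge2cb(b-|x|)-c^2b^2$ gives
$$f_{n+1}(x_0/\rho)\le\mathbb E\,e^{-(b-\kappa|G|)_+^2}\le2e^{-cb^2}=2e^{-\Delta_n/\rho^2}.$$
Hence
$$\Delta_{n+1}-\Delta_*\ge\rho^{-2}(\Delta_n-\Delta_*),\qquad \Delta_*=\frac{C_0+\ln2}{\rho^{-2}-1}.$$

Let $\mathcal A$ be the set of $\beta$ for which $\Delta_n>\Delta_*$ for some $n$. It is open, because $\Delta_n$ is a supremum, over chords, of continuous functions of $\beta$.

If $\beta\in\mathcal A$, then $\ell_n(x_+-x_-)\ge C^{-1}$ for large $n$. By (2) and $v_n'(x_+)=v_n'(x_-)$, the function $F_n'$ increases by $\ell_n(x_+-x_-)\le2R$ over an interval of length $s_n\ell_n(x_+-x_-)\to0$. If $F$ were differentiable everywhere, $F_n'$ would converge uniformly to the uniformly continuous function $F'$. So $F$ is not differentiable everywhere.

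If $\Delta_n\le\Delta_*$, then for each $x_0$ there is $b'$ with
$$\Lambda_n(x_0+x)-\Lambda_n(x_0)\le\Delta_*+b'x+x^2/2 .$$
Taking $x=\pm1$ bounds the variance of the tilted law, so $\Lambda_n''(x_0)\le2e^{\Delta_*+1/2}$. In terms of $F_n$,
$$s_nF_n''\le2e^{\Delta_*+1/2}\qquad(\beta\notin\mathcal A).\tag{18}$$
For large $\beta$ this bound fails at $n=0$. Thus $\mathcal A$ contains all large $\beta$.

### 4.3. Decay of the effective coupling for $d\ge4$

We switch on the levels of the interaction continuously. Let $0\le t<\beta$ and $s=\beta-t$. For $s_{n+1}\le s\le s_n$, let $F^t$ be the free energy of $2^{n+1}$ spins with top coupling $s_n-s$ in place of $s_n-s_{n+1}$, and put $\nu=2^{-n-1}\asymp s^{d/2}$. Then
$$\partial_tF^t=\tfrac12(\partial_hF^t)^2+\tfrac12\nu\,\partial_h^2F^t .$$

The map $h\mapsto m=\partial_hF^t$ is a diffeomorphism onto $I$. For bounded $h$ its values stay in a compact subset of $I$, uniformly in $t$, because each spin sees a bounded local field.

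Regard $h$ and the susceptibility $\chi=\partial_h^2F^t$ as functions of $(t,m)$, with subscripts denoting derivatives. Put $Q=-\chi_{mm}$ and $\Theta=1-\nu Q/2$. Then
$$h_t=-m-\tfrac12\nu\chi_m,\qquad \chi_t=\chi^2\Theta.\tag{19}$$
This is a form of the Legendre-transformed local potential flow (cf. [16]).

In terms of the cumulants $k_i$ of the total spin,
$$\chi=\nu k_2,\qquad \chi_m=\frac{k_3}{k_2},\qquad \Theta=\frac{k_2(k_4+2k_2^2)-k_3^2}{2k_2^3}.$$
So $\nu|\chi_m|\le|I|$, and $\Theta\ge0$ by the Cauchy–Schwarz inequality. Also $\chi$ vanishes at the ends of $I$.

Let $\bar\chi$ and $\bar Q>0$ be the suprema over $m$. Evaluating (19) at a maximum of $\chi$ gives, for almost every $t$,
$$\bar\chi^2(1-\nu\bar Q/2)\le\bar\chi'\le\bar\chi^2.\tag{20}$$
By the upper bound, $\bar\chi$ is bounded if and only if $s\bar\chi<1$ at some time. The set $\mathcal B$ of such $\beta$ is therefore open and contains all small $\beta$. It is disjoint from $\mathcal A$, since $M$ is Lipschitz for $\beta\in\mathcal B$.

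Let now $d\ge4$ and $\beta\notin\mathcal A$. By (18) and $\chi_t\ge0$ we have $\bar\chi\le C/s$. We show that
$$\nu\bar Q\to0\qquad(t\to\beta).\tag{21}$$

Let $\mathcal L=\partial_t-\frac12\nu\chi^2\partial_m^2-2\nu\chi\chi_m\partial_m$, and let $V=Q-a\chi^2$ with a constant $a\ge0$. Differentiating (19) gives
$$\mathcal LQ=2\Theta(\chi Q-\chi_m^2),\qquad \mathcal LV=\phi(\chi,V)-(2\Theta-5a\nu\chi^2)\chi_m^2,$$
where $\phi(\chi,V)=2\chi V-\nu\chi(V+a\chi^2)^2$. In the variables $(t,h)$ we have $\mathcal L=\partial_t-\frac12\nu\partial_h^2-(m+2\nu\chi_m)\partial_h$, which has bounded coefficients. The maximum principle therefore applies to functions bounded above.

Let $y$ solve $y'=\phi(\bar\chi,y)$ with $y(t_1)=\bar Q(t_1)$. As long as $y\ge0$ and $V\le y$ everywhere, we have $\bar Q\le y+a\bar\chi^2$, and (20) gives
$$(y/\bar\chi^2)'\le-a\nu\bar\chi\,(y+a\bar\chi^2).\tag{22}$$

First take $a=0$. Where $Q>y$ we have $\mathcal LQ\le2\bar\chi Q\Theta\le y'+2\bar\chi(Q-y)$. Hence $Q\le y$. By (22), the ratio $\Gamma=\bar Q/\bar\chi^2$ is nonincreasing. This is an analogue of the tree diagram bound [15].

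Since $\nu\bar Q=\nu\bar\chi^2\Gamma$, this proves (21) if $d>4$ or $\beta\in\mathcal B$. It also proves (21) if $\Gamma\to0$. It remains to exclude the case $d=4$, $\bar\chi\asymp1/s$, $\Gamma\downarrow\Gamma_\infty>0$.

At the start of each new level $\nu$ is halved, so $\Theta\ge1/2$ there. The integral of $\bar\chi$ over a level is bounded. The comparison $Q\le y$, restarted at each level, therefore gives $\Theta\ge\Theta_0>0$ after the first level.

Take $t_1$ after the first level. Choose $a>0$ with $a\le\Theta_0\Gamma_\infty/20$ and $5a\nu\bar\chi^2\le2\Theta_0$. Suppose that $y\ge\Gamma_\infty\bar\chi^2/2$, and consider a point where $V>y$. For $\chi\le\chi_1\le\bar\chi$ put $Q_1=V+a\chi_1^2$. Then $1-\nu Q_1/2\ge\Theta_0/2$, and so
$$\partial_{\chi_1}\phi(\chi_1,V)=2Q_1(1-\nu Q_1/2)-2a\chi_1^2-4a\nu Q_1\chi_1^2\ge(\Theta_0\Gamma_\infty/2-10a)\bar\chi^2\ge0 .$$
Therefore $\mathcal LV\le\phi(\bar\chi,V)\le y'+2\bar\chi(V-y)$ at this point. The maximum principle gives $V\le y$.

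This in turn implies $y\ge(\Gamma_\infty-a)\bar\chi^2$, so the assumed lower bound on $y$ persists for all times. Now (22) gives
$$(y/\bar\chi^2)'\le-a\Gamma_\infty\nu\bar\chi^3\le-C^{-1}/s .$$
The right side is not integrable at $s=0$, which contradicts $y>0$. This proves (21).

### 4.4. Classification for $d\ge4$

Keep $\beta\notin\mathcal A$. By (19), $h(t,m)$ converges uniformly to a nondecreasing function $h_\infty$. This function maps $I$ onto $\mathbb R$. It is locally Lipschitz, because $h_m=1/\chi$ is nonincreasing in $t$. Since $F^t\to F$, the subdifferential of $F$ at $h$ is $h_\infty^{-1}(h)$.

Fix $m_0\in I$. Put $h_0=h_\infty(m_0)$, $\ell=(\nu/s)^{1/2}$ and $\psi(t,x)=s\chi(t,m_0+\ell x)$. Then $0\le\psi\le C$ and $\psi_{xx}=-\nu Q\ge-o(1)$, on an interval whose ends recede to infinity. Hence
$$\psi_x=s\ell\chi_m\to0,\tag{23}$$
uniformly for $m$ in compact subsets of $I$. Also $(1/\chi)_t=-\Theta\le-1+o(1)$ and $1/\chi>0$, so $\limsup\psi\le1$. There are two cases.

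*The regular case:* $\liminf\psi(t,0)<1$. The function $u=1/\chi-s$ satisfies
$$u_t=(Du_m)_m,\qquad D=\tfrac12\nu\chi^2\le C\ell^2/s,\qquad |D_m|\le C\ell/s$$
near $m_0$. By (23) there is $\eta\in(0,1)$ with the following property. For any $L$, at some late time $t_*$, we have $u\ge\eta s_*$ for $|m-m_0|\le r=L\ell_*$. Here $s_*$ and $\ell_*$ are the values of $s$ and $\ell$ at $t_*$.

At later times $u\ge-s_*$ everywhere. On $|m-m_0|\le r$ the function
$$s_*\Big[\eta-\frac{2(m-m_0)^2}{r^2}-\frac4{r^2}\int_{t_*}^t\sup_{|m-m_0|\le r}(D+r|D_m|)\,dt'\Big]$$
is a subsolution, and it lies below $u$ on the parabolic boundary. Since $\ell\asymp s^{(d-2)/4}$, its integral term is at most $C/L$. Taking $L$ large, we see that $\chi$ stays bounded near $m_0$. So $h_\infty$ is bi-Lipschitz there.

*The Gaussian case:* $\psi\to1$ locally uniformly. By (19) and (23), $h(t,m_0)=h_0+sm_0+o(s\ell)$. At $s=s_n$ this says that $\Lambda_n'$ vanishes at a point tending to $0$. Moreover,
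$$\Lambda_n''=s_n\chi(t,m_0+\ell_n\Lambda_n')\to1$$
uniformly where $\Lambda_n'$ is bounded. Hence $\Lambda_n(x)\to x^2/2$, and $X_n$ converges to the standard normal.

Suppose that $h_\infty$ were constant on an interval. Every interior point $m_0$ of that interval would fall under the Gaussian case, with the same $h_0$. As a function of $\varphi$, $g_n$ does not depend on $m_0$. By Section 3.3 it would change sign within $O(\ell_n)$ of each such point for large $n$. This contradicts the bound $Z$ on the number of sign changes. So $h_\infty$ is strictly increasing and $F$ is differentiable. Thus $\mathcal A$ is exactly the set of $\beta$ at which $M$ has a jump.

Finally, $\beta_c=\inf\mathcal A$ is positive and finite, and it lies in neither of the disjoint open sets $\mathcal A$, $\mathcal B$. In the variables $(t,h)$,
$$u_t=\tfrac12\nu u_{hh}+(m+\nu\chi_m)u_h .$$
Here $u\ge-\beta$, and $u(0,h)\to\infty$ as $|h|\to\infty$. Comparison with the subsolutions $1-Ce^{Ct\pm h}$ shows that $\chi\le2$ for large $|h|$, uniformly in $t$. If every $m_0$ were regular at $\beta_c$, then $\bar\chi$ would be bounded by compactness. This contradicts $\beta_c\notin\mathcal B$.

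**Theorem 3.** *Let $d\ge4$, and let $\mu$ be any compactly supported law other than a point mass.*

*(i) Suppose that $M$ is continuous on $\mathbb R$ at the given $\beta$. Then at each $h_0$, either $M$ is locally bi-Lipschitz, so that $(\alpha_F,\alpha_M)=(2,1)$, or $h_0$ is a Gaussian critical point and Theorem 1 applies. A logarithm occurs only for $d=4$, $k=1$.*

*(ii) The infimum $\beta_c$ of those $\beta$ at which $M$ has a jump is positive and finite. At $\beta_c$ the magnetization is continuous, and there is at least one Gaussian critical point.*

For Ising spins the bound $k\le q-1$ forces $k=1$, and the Lee–Yang theorem [19] places the critical point at $h_0=0$. For $d=4$ we have $\omega=2^{-1/2}$, so the critical isotherm of the hierarchical Ising model is
$$M(h)^3\sim\frac6{\beta_c^2}\,h\log_2\frac1{|h|}\qquad(h\to0).$$
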